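# Simultaneous inference for time-varying GARCH models without stationarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct simultaneous confidence bands for the ARCH and GARCH coefficient curves of a time-varying GARCH($p,q$) process, with no stationarity, contraction or moment condition on the process. The local Lyapunov exponent may be negative, zero or positive, and it may change sign. The coverage error is polynomially small, uniformly over smooth curves and over all starting values. For constant coefficients, we show that the ordinary quasi-maximum likelihood estimator is asymptotically normal uniformly across the three regimes. This settles the critical case, where the available first-order result rests on an assumption that turns out never to hold. In the critical case the intercept is also estimable, at the rate $n^{-1/4+o(1)}$. This exponent is optimal, and the usual $t$-statistic is asymptotically standard normal.

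**Keywords:** time-varying GARCH, simultaneous confidence band, Lyapunov exponent, uniform inference, Gaussian approximation, bootstrap.

## 1. Introduction

The dynamics of a long financial time series rarely stay fixed, and it is natural to model its parameters as curves. Questions about the shape of these curves call for simultaneous confidence bands (SCBs). Zhou and Wu (2010) obtained such bands for time-varying regression. Karmakar, Richter and Wu (2022) extended them to local M-estimators, including the model
$$X_i=h_i^{1/2}\zeta_i,\qquad h_i=\omega(i/n)+\alpha(i/n)X_{i-1}^2+\beta(i/n)h_{i-1}.$$
Their theory requires $\mathbb E(\alpha(t)\zeta_1^2+\beta(t))^2<1$, and they ask whether $\alpha(t)+\beta(t)<1$ would suffice. The pointwise theories of Dahlhaus and Subba Rao (2006), Kristensen and Lee (2019) and Bardet, Doukhan and Wintenberger (2020) also rest on a stationary approximation.

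Such an approximation exists only if the Lyapunov exponent $\gamma(t)=\mathbb E\log(\alpha(t)\zeta_1^2+\beta(t))$ is negative. Yet one reason to fit a time-varying model is to find out whether volatility was ever unstable. Richter, Wang and Wu (2018) test for such episodes within the stationary region and conjecture an extension beyond it. For the AR(1) model, Andrews and Li (2024) allow unit-root episodes and obtain intervals at a fixed time.

Even for constant coefficients the theory is incomplete. The quasi-maximum likelihood estimator (QMLE) is asymptotically normal if $\gamma<0$ (Berkes, Horváth and Kokoszka, 2003; Francq and Zakoïan, 2004). For the explosive case, see Jensen and Rahbek (2004), Chan and Ng (2009) and Francq and Zakoïan (2012, 2013). The last two papers also treat $\gamma=0$ for first-order models, under the assumption
$$\mathbb E\Big(1+\sum_{j=1}^{i-1}\prod_{k=1}^{j}(\alpha\zeta_k^2+\beta)\Big)^{-1}=o(i^{-1/2}).\tag{1.1}$$
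Tao, Gong and Li (2024) report simulations against this assumption for stable innovations and leave the critical case open.

We remove the stationarity restriction altogether, for all orders $p,q\ge1$.

- Bootstrap SCBs for the coefficients other than the intercept have asymptotically exact coverage on the whole time interval, whatever the behaviour of $\gamma(\cdot)$ (Theorem 3.2).
- For constant coefficients, the ordinary Gaussian QMLE satisfies a Berry–Esseen bound that is uniform across the stationarity boundary, under $4+a$ moments of the innovations (Theorem 3.3).
- At $\gamma=0$, condition (1.1) always fails, and valid inference on the intercept is possible (Theorem 3.4).

Two observations replace local stationarity. First, a shock may affect the volatility forever, but its total effect on the information matrix is at most polylogarithmic, path by path (Lemma A.3). This takes the place of a summable functional dependence measure (Wu, 2005). Second, the volatility cannot linger at the intermediate levels at which the intercept is weakly identified (Lemma A.4).

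Section 2 describes the model and the estimator, and Section 3 states the results. Section 4 discusses implementation and shows that the usual local estimator can be inconsistent after an explosive episode. All proofs are in the appendices.

## 2. Model assumptions and estimators

### 2.1. The model

Let $p,q\ge1$, $r=\max(p,q)$ and $d=1+p+q$. Write $\theta=(\omega,\vartheta)$ with $\vartheta=(\alpha_1,\dots,\alpha_p,\beta_1,\dots,\beta_q)$. For i.i.d. innovations $\zeta_i$, put $\eta_i=\zeta_i^2$. We observe $Y_i=X_i^2$ for $1\le i\le n$, where
$$Y_i=h_i\eta_i,\qquad h_i=\theta(i/n)^\top Z_i,\qquad Z_i=(1,Y_{i-1},\dots,Y_{i-p},h_{i-1},\dots,h_{i-q})^\top .$$
The starting values in $Z_1$ are arbitrary nonnegative numbers.

### 2.2. The estimator

Fix $\lambda\ge0$ and put $\psi(x)=(1+\lambda)x/(1+\lambda x)$. The choice $\lambda=0$ gives the Gaussian quasi-likelihood, and $\lambda>0$ gives the Student quasi-likelihood with $1/\lambda$ degrees of freedom.

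Let $\Theta\subset(0,\infty)^d$ be a product of compact intervals. Let $\Pi$ be the set of polynomials $\pi:[-1,1]\to\Theta$ of degree at most $\ell$, identified with their coefficient vectors. The kernel $K$ has bounded variation and satisfies $K(x)\ge c(1-|x|)^2$ on $[-1,1]$. Put $m=\lceil\log^2n\rceil$.

For $t\in\{1/n,\dots,1\}$ and a bandwidth $b$ with $N=nb\in\mathbb N$, define
$$W=\{1\le i\le n:|i-nt|\le N\},\quad i_0=\min W,\quad x_i=\frac{i-nt}N,\quad K_i=K(x_i)\mathbf 1\{i\in W,\ i\ge i_0+m\}.$$
For $i\in W$, run the filter
$$g_i(\pi)=\pi(x_i)^\top Z_i(\pi),\qquad Z_i(\pi)=(1,Y_{i-1},\dots,Y_{i-p},g_{i-1}(\pi),\dots,g_{i-q}(\pi))^\top,$$
where entries with index below $i_0$ are replaced by zero. Let $\hat\pi$ be a measurable global minimizer over $\Pi$ of
$$\sum_iK_i\Big\{\int_0^{Y_i/g_i(\pi)}\frac{\psi(x)}x\,dx+\log g_i(\pi)\Big\},\tag{2.1}$$
and set $\hat\theta_b(t)=\hat\pi(0)$. For other $t\in(0,1]$, use the window of $\lceil nt\rceil/n$.

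Put $\mathcal D_i(\pi)=\nabla\log g_i(\pi)$ and $\hat\eta_i=Y_i/g_i(\hat\pi)$. A contrast $\mathbf c\in\mathbb R^d$ is padded with zeros so that $\mathbf c^\top\pi=\mathbf c^\top\pi(0)$. Define
$$\hat H=I+\sum_iK_i\mathcal D_i(\hat\pi)\mathcal D_i(\hat\pi)^\top,\qquad \hat v_i=K_i\,\mathbf c^\top\hat H^{-1}\mathcal D_i(\hat\pi),$$
$$\hat\varsigma^2=\frac{\sum_iK_i\cdot\sum_iK_i(\psi(\hat\eta_i)-1)^2}{\big(\sum_iK_i\hat\eta_i\psi'(\hat\eta_i)\big)^2},\qquad \widehat{\rm se}=\hat\varsigma\,|\hat v|.$$
Here $|\cdot|$ is the Euclidean norm. Apart from the identity matrix in $\hat H$, this is the usual sandwich standard error.

### 2.3. Assumptions

**Assumption 2.1.** The variable $\eta_1$ is not constant, $\mathbb E\eta_1^a<\infty$ for some $a>0$, and $\mathbb E\psi(\eta_1)=1$.

The last condition fixes the scale of the innovations, as in Berkes and Horváth (2004). For $\lambda=0$ it reads $\mathbb E\zeta_1^2=1$. Another normalization multiplies $\omega$ and the $\alpha_j$ by one constant.

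**Assumption 2.2.** The set $\Theta_0$ is a compact subset of the interior of $\Theta$. For $\theta\in\Theta_0$, the polynomials $\mathcal A(z)=\sum_j\alpha_jz^j$ and $\mathcal B(z)=1-\sum_j\beta_jz^j$ have no common root.

This is the standard identifiability condition, and the root condition is automatic for $p=1$. We do not even require $\sum_j\beta_j<1$.

**Assumption 2.3.** The curve $\theta:[0,1]\to\Theta_0$ has $\ell+1$ derivatives, all bounded by a fixed constant. All moments of $\psi(\eta_1)$ are finite. The bandwidths belong to a nonempty deterministic set
$$\mathcal H_n\subset[n^{-1/2+\epsilon},\,n^{-1/(2\ell+3)-\epsilon}]\cap n^{-1}\mathbb N,\qquad\epsilon>0.$$

For $\ell=2$ the smoothness and the bandwidth exponents are those of Karmakar, Richter and Wu. For $\lambda>0$ the moment condition is void, so even Cauchy innovations are allowed. For $\lambda=0$ it is stronger than their condition on the innovations, and we do not determine the minimal number of moments for Gaussian-likelihood bands.

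## 3. Main results

Put $\xi_i=\psi(\eta_i)-1$, $\sigma^2=\mathbb E\xi_1^2$ and $\mu=\mathbb E\eta_1\psi'(\eta_1)$. Let $\mathcal C$ be any nonempty set of unit contrasts whose $\omega$-coordinate is zero. The intercept has to be excluded because it is not estimable in explosive regimes. The constants $c,C>0$ depend only on the objects fixed in Section 2 and on the law of $\eta_1$. In particular, they do not depend on the curve or on $Z_1$.

### 3.1. A weak Bahadur representation

**Theorem 3.1.** Let Assumptions 2.1–2.3 hold. There are predictable weights $v_i=v_i(t,b,\mathbf c)$ such that, with probability at least $1-Cn^{-c}$,
$$\Big|\mathbf c^\top(\hat\theta_b(t)-\theta(t))-\frac1\mu\sum_iv_i\xi_i\Big|+|\hat v-v|\le\frac{n^{-c}}{\sqrt{nb}}$$
for all $(t,b,\mathbf c)\in(0,1]\times\mathcal H_n\times\mathcal C$.

### 3.2. Simultaneous confidence bands

Let $V_1^*,\dots,V_n^*$ be independent standard normal variables, independent of the data. For a fixed $\mathsf p\in(0,1)$, let $\hat q$ be the conditional $\mathsf p$-quantile of
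$$\sup_{t,b,\mathbf c}\ \Big|\sum_i\hat v_iV_i^*\Big|\Big/|\hat v|.\tag{3.1}$$

**Theorem 3.2.** Under Assumptions 2.1–2.3,
$$\Big|\mathbb P\Big(|\mathbf c^\top(\hat\theta_b(t)-\theta(t))|\le\hat q\,\widehat{\rm se}\ \text{ for all }t\in(0,1],\ b\in\mathcal H_n,\ \mathbf c\in\mathcal C\Big)-\mathsf p\Big|\le Cn^{-c}.$$
With probability at least $1-Cn^{-c}$, all half-widths satisfy $\hat q\,\widehat{\rm se}\le C_{\mathsf p}\{\log n/(nb)\}^{1/2}$.

Taking $\mathcal C$ to be the unit sphere of a subspace gives ellipsoidal bands.

### 3.3. Constant coefficients and the critical case

Now let $\theta(\cdot)\equiv\theta\in\Theta_0$. Take $W=\{1,\dots,n\}$, $\ell=0$ and $K\equiv1$. Let $\hat\theta$ be the ordinary QMLE, which minimizes (2.1) with weight one on all $n$ terms. The standard error is defined as before.

**Theorem 3.3.** Let Assumptions 2.1 and 2.2 hold, and let $\mathbb E\psi(\eta_1)^\nu<\infty$ for some $\nu>2$. For starting values in a fixed bounded set,
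$$\sup_{\theta\in\Theta_0}\ \sup_{\mathbf c\in\mathcal C}\ \sup_x\Big|\mathbb P_\theta\Big(\frac{\mathbf c^\top(\hat\theta-\theta)}{\widehat{\rm se}}\le x\Big)-\mathbb P(N(0,1)\le x)\Big|\le Cn^{-c},$$
and $\widehat{\rm se}\le Cn^{-1/2}$ with probability at least $1-Cn^{-c}$. The constants may depend on the bounded set.

Let $\gamma$ be the top Lyapunov exponent of the model (Bougerol and Picard, 1992). A formula is recalled in Section B.3.

**Theorem 3.4.** In the setting of Theorem 3.3, fix $\theta$ with $\gamma=0$.

1. The standard error of the intercept is $\widehat{\rm se}=n^{-1/4+o_{\mathbb P}(1)}$, and $(\hat\omega-\omega)/\widehat{\rm se}\Rightarrow N(0,1)$.
2. If $\zeta_1$ is standard normal and $\tau>0$, the total variation distance between the laws of the sample with intercepts $\omega$ and $\omega+n^{-1/4-\tau}$ tends to zero.
3. If $p=q=1$, condition (1.1) is false.
4. If $p=q=1$, let $\hat\gamma$ and $\hat\sigma_\gamma^2$ be the sample mean and variance of $\log(\hat\alpha\hat\eta_i+\hat\beta)$. Then $\sqrt n\,\hat\gamma/\hat\sigma_\gamma\Rightarrow N(0,1)$.

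Part 4 establishes the level of the strict stationarity test of Francq and Zakoïan at the boundary, which they derived under (1.1). By part 1, the conclusion of Francq and Zakoïan (2013, Section 5.2) that no inference on $\omega$ is possible for $\gamma\ge0$ must be restricted to $\gamma>0$. The reason is that critical volatility is recurrent (Babillot, Bougerol and Elie, 1997). Each return to a low level carries information on $\omega$.

## 4. Implementational issues

### 4.1. Algorithm and bandwidth selection

The band is computed in three steps.

- Minimize (2.1) in each window, and compute $\hat v$ and $\widehat{\rm se}$.
- Simulate (3.1), with the same multipliers in all windows, to obtain $\hat q$.
- Report $\mathbf c^\top\hat\theta_b(t)\pm\hat q\,\widehat{\rm se}$.

No step uses the regime. Theorem 3.2 is simultaneous in $b$, so any data-driven $\hat b\in\mathcal H_n$ gives coverage at least $\mathsf p-Cn^{-c}$. Our exponent $c$ is small, and we have not studied finite-sample accuracy.

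### 4.2. Why the filter is restarted

The local linear estimator of Karmakar, Richter and Wu runs the filter over the entire past with a frozen parameter. This is harmless under their assumptions, but not under ours.

**Proposition 4.1.** There is a smooth Gaussian tvGARCH(1,1) model with $(\alpha(t),\beta(t))=(0.05,0.9)$ on $[1/2,1]$ and the following property. Compute their estimator with $b\to0$, $nb\to\infty$ and bounded slopes. Let the parameter set be a compact subset of $(0,\infty)^2\times(0,1)$ that contains a point with $\beta\le\min_t\beta(t)$. Then $\mathbb P(\hat\beta(t)\le0.81)\to1$ for every $t\in(1/2,1)$.

## Appendix A. Technical tools

### A.1. Conventions

We treat two settings together.

- *Setting I* is that of Theorems 3.1 and 3.2. We put $\nu=4$ and may assume $\epsilon\le1/8$.
- *Setting II* is that of Theorem 3.3, with one window and $N=n$. We may assume $\nu\le3$, and we put $\epsilon=\min(1/8,1-2/\nu)$.

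In both settings $N\ge n^{2/\nu+\epsilon}$. We take $n$ large throughout.

A statement holds *with high probability* (w.h.p.) if it holds simultaneously for all windows, indices and parameters concerned, outside an event of probability $Cn^{-c}$. We write $X\prec Y$, or $X=O_\prec(Y)$, if $|X|\le n^\tau Y$ w.h.p. for every $\tau>0$. Here $c$ and $C$ may depend on $\tau$.

Put $\mathcal F_i=\sigma(\eta_1,\dots,\eta_i)$, $\theta_i=\theta(i/n)$ and
$$u_i=\frac1{h_i},\quad z_i=\frac{Z_i}{h_i},\quad \bar u_i=\sum_{k=i-m}^iu_k,\quad \chi_i=1+\psi(\eta_i)^2,\quad s_i(\pi)=\log\frac{h_i}{g_i(\pi)}.$$
Superscripts $\omega$ and $\vartheta$ denote blocks of vectors and matrices. Let $\pi^*$ be the Taylor polynomial of $x\mapsto\theta(t+bx)$ of degree $\ell$. It has distance at least $c$ from the boundary of $\Pi$, and
$$\iota:=N^{-1}+\max_{i\in W}|\pi^*(x_i)-\theta_i|\le CN^{-1/2}n^{-\epsilon}.$$
Since $h_i$ is comparable to the sum of the entries of $Z_i$,
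$$|z_i|\le C,\qquad c(1+\eta_{i-1})\le h_i/h_{i-1}\le C(1+\eta_{i-1})\quad(i\ge2).\tag{A.1}$$

### A.2. The filter

Define $\Psi_{kk}=1$, $\Psi_{ik}=0$ for $i<k$, and $\Psi_{ik}=\sum_j\beta_{j,i}\Psi_{i-j,k}$ for $i>k$. Put $w_{ik}=\Psi_{ik}h_k/h_i$. Then
$$w_{ik}=\sum_j\frac{\beta_{j,i}h_{i-j}}{h_i}\,w_{i-j,k}\qquad(i>k).\tag{A.2}$$
By (A.1), the coefficients in (A.2) sum to at most $1-c\mathbf 1\{\eta_{i-1}\ge1\}$. Hence $0\le w_{ik}\le1$. Moreover, the maximum of $r$ consecutive values shrinks by the factor $1-c$ after each run of $r$ innovations with $\eta\ge1$. We have $\mathbb P(\eta_1\ge1)>0$, because $\psi$ is strictly increasing and $\psi(1)=\mathbb E\psi(\eta_1)$. Therefore
$$\mathbb Ew_{ik}\le Ce^{-c(i-k)}.\tag{A.3}$$
It follows that, on an event $\mathcal E$ of probability at least $1-C/n$:

- $w_{ik}\le e^{-c(i-k)}$ whenever $i-k\ge m/4$;
- $\max_i\eta_i\le e^m$;
- any $\lceil\log^{3/2}n\rceil$ consecutive indices include one with $\eta_i\ge1$.

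With $U(x)=(1,x,\dots,x^\ell)^\top$, define
$$D_i=\sum_{k=i-m}^iw_{ik}z_k,\qquad\mathcal D_i=U(x_i)\otimes D_i,\qquad H=I+\sum_iK_i\mathcal D_i\mathcal D_i^\top,\qquad\mathcal M=\sum_iK_i\xi_i\mathcal D_i,$$
where $D_i=0$ for $i\le m$. The vector $D_i$ is predictable, does not depend on the window, and satisfies $|D_i|\le Cm$.

**Lemma A.1.** Let $\pi\in\Pi$ and $\delta=\pi-\pi^*$, with $|\delta^\vartheta|\le1/m$. Put $\Delta_i=|\delta^\vartheta|+|\delta^\omega|\bar u_i+\iota$. On $\mathcal E$, for $i\in W$ with $i\ge i_0+m$:

1. $|s_i|\le C$, $\ |\mathcal D_i(\pi)|\le Cm$ and $|\mathcal D_i^\omega(\pi)|\le C(\bar u_i+1/n)$;
2. $|s_i|+|\mathcal D_i(\pi)-\mathcal D_i|\le m^C\Delta_i$;
3. $|e^{-s_i}-1-\delta^\top\mathcal D_i|\le m^C(|\delta^\vartheta|\Delta_i+\iota)$.

*Proof.* Define $\Psi^\pi_{ik}$ with the $\beta$-coordinates of $\pi(x_i)$, and let $w^\pi_{ik}=\Psi^\pi_{ik}h_k/h_i$. Since $\Psi_{ik}$ is a sum of products of at most $i-k$ coefficients,
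$$|\log(w^\pi_{ik}/w_{ik})|\le C(i-k)(|\delta^\vartheta|+\iota).\tag{A.4}$$
Thus $w^\pi_{ik}\asymp w_{ik}$ for lags up to $m$. Lags of at least $m/4$ have total weight $O(e^{-cm})$.

Solving the recursion gives $g_i=\sum_{k=i_0}^i\Psi^\pi_{ik}(\omega^\pi_k+\sum_j\alpha^\pi_{j,k}Y_{k-j})$, with terms of index below $i_0$ omitted. The variable $h_i$ has the same form with the true coefficients, plus starting terms in $[0,h_k]$ for $k<i_0+r$. Termwise comparison gives $g_i\le Ch_i$ on $W$, and $g_i\ge ch_i$ for $i\ge i_0+m$.

Subtracting the two recursions, and differentiating the one for $g_i$, yields
$$\frac{g_i}{h_i}-1=\sum_{k=i_0}^iw^\pi_{ik}\big\{(\pi(x_k)-\theta_k)^\top z_k+O(1)\mathbf 1_{\{k<i_0+r\}}\big\},\qquad \frac{\nabla g_i}{h_i}=\sum_{k=i_0}^iw^\pi_{ik}\,U(x_k)\otimes\frac{Z_k(\pi)}{h_k}.$$
Part 1 follows. The first identity gives $|g_j/h_j-1|\le Cm\Delta_i$ for $i-m/2\le j\le i$. Hence $|Z_k(\pi)/h_k-z_k|\le Cm\Delta_i$ for $i-m/4\le k\le i$. In both identities, now replace $w^\pi$ by $w$ using (A.4), and replace $x_k$ by $x_i$ using $|x_k-x_i|\le m/N$. This gives parts 2 and 3. ∎

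Also, $g_i$ is a polynomial of degree at most $2N+1$, with nonnegative coefficients, in the entries of the $\pi(x_k)$. These entries are bounded below. So the first two derivatives of $\log g_i$ are bounded by $Cn^2$ on all of $\Pi$.

### A.3. A martingale inequality

**Lemma A.2.** For each $\pi\in\Pi$, let $F_i(\pi)$ be martingale differences with $|F_i(\pi)|\le\chi_i^{1/2}y_i(\pi)$, where $y_i(\pi)\le n^C$ is predictable. Suppose that $y_i$ and $\chi_i^{-1/2}F_i$ are $n^C$-Lipschitz in $\pi$. Then
$$\sum_iF_i(\pi)\prec1+\Big(\sum_i\chi_iy_i(\pi)^2\Big)^{1/2}.$$

*Proof.* As in Bercu and Touati (2008), the inequality $e^{y-y^2/2}\le1+y+y^2/2$ implies
$$\mathbb E\exp\Big\{x\sum_iF_i-\frac{x^2}2\sum_i\big(F_i^2+\mathbb E(F_i^2\mid\mathcal F_{i-1})\big)\Big\}\le1.$$
For $x>0$ we thus have $|\sum F_i|\le m/x+Cx\sum\chi_iy_i^2$ outside probability $2e^{-m}$. Take a union bound over $x=2^{-j}$ with $0\le j\le m$, and over a polynomially fine net of $\Pi$. Since $\sum\chi_i\le n^2$ w.h.p., we can optimize over $x$ and pass from the net to $\Pi$. ∎

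### A.4. The total influence of one innovation

Let $F^{(k)}$ denote a variable $F$ with $\eta_k$ replaced by an independent copy $\eta_k'$. The variable $\Lambda_k=\log(1+\eta_k)+\log(1+\eta_k')$ has an exponential moment. For fixed $k$, put
$$\rho_j=\rho_{j,k}=\frac{\partial\log h_j}{\partial\log(1+\eta_k)}.$$

**Lemma A.3.** For all values of the innovations,
$$0\le\rho_j\le C,\qquad\sum_j\big(u_j\rho_j+|\rho_j-\rho_{j-1}|\big)\le C,\qquad\rho_i\ge c\Big(1-\sum_{k<j\le i}\omega_ju_j\Big)\quad(i>k).$$
Let $F$ be a linear combination of the $u_i^2$, or of the entries of the $D_iD_i^\top$, with bounded deterministic weights. Then $\|F-\mathbb EF\|_A\le C_Am^3\sqrt n$ for every $A\ge2$.

*Proof.* Put $P_{jl}=(\alpha_{l,j}Y_{j-l}+\beta_{l,j}h_{j-l})/h_j$, with absent coefficients equal to zero. Then $\sum_lP_{jl}=1-\omega_ju_j$ and $P_{j1}\ge c$. We have $\rho_j=0$ for $j\le k$. Differentiation and (A.1) give $c\le\rho_j\le C$ for $k<j\le k+r$. For $j>k+r$,
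$$\rho_j=\sum_{l=1}^rP_{jl}\rho_{j-l}.\tag{A.5}$$
This proves the upper and lower bounds on $\rho$.

Let $M_j$ and $O_j$ be the maximum and the oscillation of $\rho_{j-r+1},\dots,\rho_j$, for $j\ge k+r$. The sequence $M_j$ is nonincreasing. By (A.1), $u_{j'}\ge cu_j$ for $j-r<j'\le j$. So (A.5) gives $M_j\le(1-cu_j)M_{j-r}$ for $j\ge k+2r$. Telescoping yields $\sum_ju_j(\rho_j+\rho_{j-1})\le C$.

Next, add the missing mass $\omega_ju_j$ to $P_{j1}$. Then $\rho_j$ is a convex combination of its $r$ predecessors, minus $\omega_ju_j\rho_{j-1}$. After iteration, each of $\rho_{j+1},\dots,\rho_{j+r}$ gives weight at least $c^r$ to $\rho_j$. Therefore
$$O_{j+r}\le(1-c^r)O_j+C\sum_{l=j+1}^{j+r}u_l\rho_{l-1},\qquad|\rho_{j+1}-\rho_j|\le O_j+Cu_{j+1}\rho_j.$$
Summing over $j$ gives $\sum_j|\rho_j-\rho_{j-1}|\le C$.

Let $i>k+m+r$ and $i-m\le j\le i$. The entries of $w_{ij}z_j=\Psi_{ij}Z_j/h_i$ are bounded. The first entry is at most $u_j$ and has logarithmic derivative $-\rho_i$. The others have logarithmic derivatives $\rho_{j-l}-\rho_i$. So the derivative of $D_i$ with respect to $\log(1+\eta_k)$ is at most
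$$Cm\sum_{j=i-m-r}^i\big(|\rho_j-\rho_{j-1}|+u_j\rho_j\big).$$
Integrate this bound, and use $|D_i|\le Cm$ for $k<i\le k+m+r$. We obtain
$$\sum_i|u_i-u_i^{(k)}|\le C\Lambda_k,\qquad\sum_i|D_i-D_i^{(k)}|\le Cm^2(1+\Lambda_k).\tag{A.6}$$
Burkholder's inequality gives $\|F-\mathbb EF\|_A^2\le C_A\sum_k\|F-F^{(k)}\|_A^2$, which completes the proof. ∎

For a window, put $S=\sum_{i\in W}u_i^2$ and $T=\#\{i\in W:h_i\le n\}$.

**Lemma A.4.** For integers $1\le L\le\sqrt N$, we have $T\prec NL^{-1/2}+L^2S$.

*Proof.* For $i\ge i_0+L$, consider the event
$$E_i=\Big\{h_i\le n,\ \sum_{i-L<j\le i}\omega_ju_j\le\tfrac12\Big\}.$$
Condition on $\mathcal F_{i-L-1}$. Put $f=\min(\log h_i,1+\log n)$ and $\phi(x)=x/(1+x)$. For $i-L\le k<i$, the variable $h_i$ is affine and increasing in $\eta_k$, so
$$h_i^{(k)}/h_i=1+\rho_{i,k}\,\frac{\eta_k'-\eta_k}{1+\eta_k}.\tag{A.7}$$
On $E_i$ we have $\rho_{i,k}\ge c$, and hence $|f^{(k)}-f|\ge c|\phi(\eta_k')-\phi(\eta_k)|$. By monotonicity,
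$$2\operatorname{Cov}(f,\phi(\eta_k))=\mathbb E(f^{(k)}-f)(\phi(\eta_k')-\phi(\eta_k))\ge c\operatorname{Var}(\phi(\eta_1))\,\mathbb P(E_i).$$
Sum over $k$, and use the Cauchy–Schwarz inequality with $|f|\le C\log n$. This is the standard bound on the total influence of a monotone function. It gives
$$\mathbb P(E_i\mid\mathcal F_{i-L-1})\le CL^{-1/2}\log n.$$
Azuma's inequality on the residue classes modulo $L$ now yields $\sum_{i\in W}\mathbf 1_{E_i}\prec NL^{-1/2}$.

If $h_i\le n$ and $E_i$ fails, then $\sum_{i-L<j\le i}u_j^2\ge c/L$. This happens for at most $CL^2S$ indices. The first $L$ indices of $W$ contribute at most $L\le NL^{-1/2}$. ∎

### A.5. The information matrix

Put $\kappa=\epsilon/\{80(2\ell+3)\}$. Call a window *informative* if $\mathbb ES\ge Nn^{-5\kappa}$, and *uninformative* otherwise. This classification is deterministic. By Lemma A.3,
$$|S-\mathbb ES|+|H-\mathbb EH|\prec\sqrt n\le Nn^{-\epsilon}.\tag{A.8}$$
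Lemma A.4 with $L=\lceil n^{2\kappa}\rceil$ shows that uninformative windows satisfy
$$S\prec Nn^{-5\kappa},\qquad T\prec Nn^{-\kappa}.\tag{A.9}$$
For an $\mathbb R^d$-valued polynomial $a$ of degree at most $\ell$, let
$$\Gamma(a)=\sum_i\underline K_i\,(a(x_i)^\top z_i)^2,\qquad\underline K_i=\min_{0\le j\le q}K_{i-j}.$$

**Lemma A.5.** W.h.p., for all $a$,
$$Ca^\top Ha\ge\Gamma(a)+|a|^2\ge cN|a^\vartheta|^2.$$
In informative windows we also have $\Gamma(a)\ge cNn^{-\epsilon/16}|a|^2$. The resulting lower bounds for $H$ hold for $\mathbb EH$ as well.

*Proof.* We first show that, for $a\in\mathbb R^d$,
$$\mathbb E\big((a^\top z_i)^2\mid\mathcal F_{i-d}\big)\ge c\big(|a^\vartheta|^2+(a^\omega u_{i-d+1})^2\big).\tag{A.10}$$
At the cost of a constant factor, condition on $\eta_{i-d+1},\dots,\eta_{i-1}\le C$. Choose $C$ so that the truncated law is nondegenerate, and let $\bar\eta$ be its mean. Then $h_j\asymp h:=h_{i-d+1}$ for $i-d<j\le i$. The variables $\varepsilon_j=h_j(\eta_j-\bar\eta)$ are orthogonal, with variances of order $h^2$.

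Substituting $Y_j=\bar\eta h_j+\varepsilon_j$ shows that $a^\top Z_i$ equals $\sum_{j=1}^{p+q}c_j\varepsilon_{i-j}$ plus an $\mathcal F_{i-d}$-measurable term. Up to $O(|a^\vartheta|/n)$, the $c_j$ are the Taylor coefficients of
$$\frac{a_1(z)\mathcal B(z)+a_2(z)\mathcal A(z)}{\mathcal B(z)-\bar\eta\mathcal A(z)}.$$
Here $a_1$ and $a_2$ are the polynomials without constant term formed from the $\alpha$- and $\beta$-coordinates of $a$.

If the first $p+q$ Taylor coefficients vanish, so does the numerator, since its degree is at most $p+q$. By coprimality, $\mathcal B$ then divides $a_2$. Since $\deg a_2\le q=\deg\mathcal B$ and $a_2(0)=0$, we get $a_2=a_1=0$. Compactness of $\Theta_0$ gives $\sum c_j^2\ge c|a^\vartheta|^2$. So the conditional $L^2$ norm of $a^\top Z_i$ is at least $c|a^\vartheta|h$. It is also at least $|a^\omega|-C|a^\vartheta|h$. This proves (A.10).

Now let $a$ be a polynomial. Azuma's inequality on residue classes modulo $d$, together with $u_{i-d+1}\ge cu_i$, gives w.h.p.
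$$\Gamma(a)\ge c\sum_i\underline K_i\big(|a^\vartheta(x_i)|^2+a^\omega(x_i)^2u_i^2\big)-m\sqrt N|a|^2.\tag{A.11}$$
By factorization, a polynomial $P$ of degree at most $\ell$ satisfies $|P(x)|\ge cy^\ell|P|$ on $[-1,1]$ outside $\ell$ intervals of length $2y$. Discard the indices with $x_i$ in these intervals, and those within $yN$ of the ends of $W$. For $y\ge cn^{-5\kappa}$, this removes at most $CyN$ indices and leaves $\underline K_i\ge cy^2$.

With $y$ a small constant, the $\vartheta$-part of (A.11) is at least $cN|a^\vartheta|^2$. In an informative window, $S\ge Nn^{-5\kappa}/2$ w.h.p. Taking $y$ to be a small multiple of $n^{-5\kappa}$ then bounds the $\omega$-part below by $cNn^{-5\kappa(2\ell+3)}|a^\omega|^2$. These two terms dominate the error in (A.11).

In an uninformative window, apply (A.11) with $a^\omega=0$, and delete the $T=o(N)$ indices with $h_i\le n$. The lower bound $cN|a^\vartheta|^2$ survives. On the remaining indices $|a^\omega(x_i)u_i|\le C|a|/n$, so restoring $a^\omega$ costs a constant factor and at most $|a|^2$.

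Finally, (A.2) gives on $\mathcal E$
$$a(x_i)^\top z_i=a^\top\mathcal D_i-\sum_j\frac{\beta_{j,i}h_{i-j}}{h_i}\,a^\top\mathcal D_{i-j}+O(m|a|/N).$$
Hence $\Gamma(a)+|a|^2\le Ca^\top Ha$. The bounds pass to $\mathbb EH$ because $H$ is always positive definite. ∎

## Appendix B. Proofs of the theorems

### B.1. Proof of Theorem 3.1

We prove the representation in both settings. Rounding $t$ changes $\theta(t)$ by $O(1/n)$, so we may assume $nt\in\mathbb N$.

**Step 0: preliminaries.** In Setting I, $\chi_i\prec1$. In Setting II, $\chi_i\prec n^{2/\nu}$. In both settings,
$$\sum_iK_i\chi_i\prec N,\qquad\sum_iK_i\chi_i\bar u_i^2\prec1+S,\qquad\mathcal M\prec\sqrt N.\tag{B.1}$$
These follow from the inequalities of Markov and Burkholder. For the middle bound in Setting II, put $y_i=K_i\bar u_i^2$ and use
$$\mathbb E\sum_i\frac{\chi_iy_i}{1+y_1+\dots+y_i}\le C\log n,$$
a device from Lai and Wei (1982).

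In Setting II the criterion also contains the terms with $i\le m$. Let $G$ be the length of the longest run of values $\eta_i<1$ among these indices. By (A.1) and the bound $g_i\ge c^{i-k}Y_k$, we have $e^{s_i}\le C^{1+G}$ for $i\le m$. Since $\mathbb P(G\ge j)\le me^{-cj}$, the extra terms have gradient $O_\prec(1)$ uniformly on $\Theta$. They therefore change (B.2) and (B.5) below only by $O_\prec(1)$.

**Step 1: global consistency and rates.** Up to a constant, the criterion is
$$\sum_iK_iR_i(s_i),\qquad R_i(s)=\int_0^s(\psi(\eta_ie^y)-1)\,dy.$$
Let $\bar s_i$ be $s_i$ clipped to $[-m,m]$. Define $\tilde R_i$ like $R_i$, but with $y$ clipped to $[-1,1]$ in the integrand. Monotonicity of $\psi$ gives $R_i\ge\tilde R_i$.

On $\mathcal E$, comparing $h_i$ and $g_i$ with the last $Y_k$ for which $\eta_k\ge1$ shows that $s_i\le C\log^{3/2}n\le m$ whenever $K_i>0$. Also, $R_i$ is nonincreasing on $(-\infty,-m]$. Hence $R_i(s_i)\ge\tilde R_i(\bar s_i)$.

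The function $\Phi(y)=\mathbb E\psi(\eta_1e^y)-1$ is smooth and increasing, with $\Phi(0)=0$ and $\Phi'(0)=\mu>0$. So for $|s|\le m$,
$$cs^2/m\le\mathbb E\tilde R_i(s)\le Cs^2,\qquad|\tilde R_i(s)|\le C\chi_i^{1/2}|s|.$$
By Lemma A.1, $s_i(\pi^*)\prec\iota$. By Lemma A.2, the criterion at $\pi^*$ is then $O_\prec(1)$.

From now on, $s_i$ and $\Delta_i$ are evaluated at $\hat\pi$. Put $\delta=\hat\pi-\pi^*$ and $Q=\sum K_i\bar s_i^2$. Minimality of $\hat\pi$ and Lemma A.2 give
$$Q\prec1+\Big(\sum_iK_i\chi_i\bar s_i^2\Big)^{1/2}.\tag{B.2}$$
The two recursions yield the identity
$$(\hat\pi(x_i)-\theta_i)^\top z_i=(e^{-s_i}-1)-\sum_j\hat\beta_j(x_i)\frac{h_{i-j}}{h_i}(e^{-s_{i-j}}-1).$$
Its left side is bounded, so it is at most $C\sum_{j=0}^q|\bar s_{i-j}|$ in absolute value. Thus $\Gamma(\delta)\le C(1+Q)$.

In Setting I, (B.2) gives $Q\prec1$. In Setting II it first gives $Q\prec n^{2/\nu}$. By Lemma A.5, this makes Lemma A.1 applicable to $\hat\pi$. Since $(\delta^\omega u_i)^2\le2(\delta^\top z_i)^2+C|\delta^\vartheta|^2$, we then get from (B.1)
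$$\sum_iK_i\chi_is_i^2\prec1+n|\delta^\vartheta|^2+|\delta^\omega|^2S\prec1+\Gamma(\delta)\prec1+Q.\tag{B.3}$$
So (B.2) gives $Q\prec1$ in Setting II as well.

Put $\mathcal R=1+\sum K_i\chi_i\Delta_i^2$. By Lemma A.5, (A.9) and (B.1),
$$|\delta^\vartheta|\prec N^{-1/2},\qquad\mathcal R\prec Nn^{-5\kappa}.\tag{B.4}$$
In informative windows we have, more precisely, $N|\delta|^2+\mathcal R\prec n^{\epsilon/16}$.

**Step 2: the score.** The score is $\mathcal S=\sum K_i(\psi(\eta_ie^{s_i})-1)\mathcal D_i(\hat\pi)$. Apply Lemma A.2 to the coordinates of
$$K_i\big[\{\psi(\eta_ie^{s})-1-\Phi(s)\}\mathcal D_i(\pi)-\xi_i\mathcal D_i\big],$$
where $s$ is $s_i(\pi)$ clipped to $[-C,C]$. We can take $y_i=CK_i(|s||\mathcal D_i(\pi)|+|\mathcal D_i(\pi)-\mathcal D_i|)$. Lemma A.1 then gives
$$\mathcal S=\mathcal M+\sum_iK_i\Phi(s_i)\mathcal D_i(\hat\pi)+O_\prec(\mathcal R^{1/2}).$$
The same lemma gives $\Phi(s_i)=-\mu\,\delta^\top\mathcal D_i+O_\prec(s_i^2+|\delta^\vartheta|\Delta_i+\iota)$. By the Cauchy–Schwarz inequality, $Q\prec1$ and (B.4),
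$$\mathcal S=\mathcal M-\mu H\delta+O_\prec(\mathcal R^{1/2}+N\iota).\tag{B.5}$$
We also have
$$\sum_iK_i|\mathcal D_i(\hat\pi)-\mathcal D_i|^2\prec\mathcal R,\qquad|\hat H-H|\prec(N\mathcal R)^{1/2}.\tag{B.6}$$
We shall choose a deterministic vector $a$ such that $v_i=K_ia^\top\mathcal D_i$ satisfies
$$|\mu\,\mathbf c^\top\delta-a^\top\mathcal M|+|\hat v-v|\prec N^{-1/2}n^{-\kappa/2}.\tag{B.7}$$
This implies the theorem.

**Step 3: informative windows.** Take $a=(\mathbb EH)^{-1}\mathbf c$. Here $\hat\pi$ is an interior point, so the first-order condition holds. By (A.8) and (B.6), both $H$ and $\hat H$ are within $O_\prec(Nn^{-\epsilon})$ of $\mathbb EH$. By Lemma A.5, the three inverses have norm at most $CN^{-1}n^{\epsilon/16}$. They therefore differ by $O_\prec(N^{-1}n^{-7\epsilon/8})$. The remainder in (B.5) is $O_\prec(N^{1/2}n^{-\epsilon})$. Now (B.1) and (B.6) give (B.7).

**Step 4: uninformative windows.** Take $a^\omega=0$ and $a^\vartheta=(\mathbb EH^{\vartheta\vartheta})^{-1}\mathbf c^\vartheta$. All but $(m+1)T$ indices with $K_i>0$ satisfy $\bar u_i\le(m+1)/n$. Applying the Cauchy–Schwarz inequality on the exceptional indices gives, for every $y$,
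$$|H^{\vartheta\omega}y|\prec\sum_iK_i|y^\top\mathcal D_i^\omega|\prec(1+T)^{1/2}(y^\top H^{\omega\omega}y)^{1/2}.$$
By (A.9), therefore,
$$|H^{\vartheta\omega}(H^{\omega\omega})^{-1/2}|\prec N^{1/2}n^{-\kappa/2}.\tag{B.8}$$
By Lemma A.1(1), the same bound holds for $\hat H$.

Lemma A.1(3) and (B.4) give $|(\delta^\omega)^\top\mathcal D_i^\omega|\prec|s_i|+N^{-1/2}$. Hence $(\delta^\omega)^\top H^{\omega\omega}\delta^\omega\prec1$, and so $H^{\vartheta\omega}\delta^\omega\prec N^{1/2}n^{-\kappa/2}$.

Since $\Pi$ is a product and $\hat\pi^\vartheta$ is interior, the first-order condition holds in the $\vartheta$-coordinates. So (B.5) gives
$$\mu H^{\vartheta\vartheta}\delta^\vartheta=\mathcal M^\vartheta+O_\prec(N^{1/2}n^{-\kappa/2}).$$
With (A.8) and Lemma A.5, this bounds the first term in (B.7).

For the second term, put $\hat a=\hat H^{-1}\mathbf c$. By (B.6) and (B.8), the Schur complement of $\hat H^{\omega\omega}$ is $\mathbb EH^{\vartheta\vartheta}+O_\prec(Nn^{-\kappa})$. Also $\hat a^\omega=-(\hat H^{\omega\omega})^{-1}\hat H^{\omega\vartheta}\hat a^\vartheta$. Thus
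$$|\hat a^\vartheta-a^\vartheta|\prec N^{-1}n^{-\kappa},\qquad(\hat a^\omega)^\top\hat H^{\omega\omega}\hat a^\omega\prec N^{-1}n^{-\kappa}.$$
Together with (B.6), this proves (B.7). ∎

### B.2. Proof of Theorems 3.2 and 3.3

**Step 1: studentization.** Lemma A.5 gives $a^\top(\mathbb EH)a=\mathbf c^\top a\le C/N$. By (A.8), we have $\sum_iv_i\mathcal D_i^\top\mathbf c=a^\top(H-I)\mathbf c=1+o(1)$. Since $|v|^2\le Ca^\top Ha$ and $|\mathcal D_i|\le Cm$, it follows that w.h.p.
$$cm^{-1}N^{-1/2}\le|v|\le CN^{-1/2}.\tag{B.9}$$
By (B.7), the same holds for $\hat v$.

Replacing $\hat\eta_i$ by $\eta_i$ changes the weighted means in $\hat\varsigma$ by at most $CN^{-1}\sum K_i\chi_i|s_i|\prec(\mathcal R/N)^{1/2}$. The resulting means of i.i.d. variables converge at a polynomial rate, by Burkholder's inequality. Hence $\hat\varsigma=\sigma/\mu+O_\prec(n^{-c})$.

**Step 2: blocks.** Write $v_i=A_i^\top D_i$ with $A_i=K_ia(x_i)$. These weights are deterministic, and their supremum and total variation are at most $CN^{-1}n^{\epsilon/16}$.

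Partition $\{1,\dots,n\}$ into blocks $J$ of length $B=\lceil n^{2/\nu+\epsilon/2}\rceil$, the last possibly shorter. Let $A_J$ be the first value of $A_i$ in $J$, and put $\bar v_i=A_J^\top D_i$ for $i\in J$. Then
$$\sum_J\sum_{i\in J}|A_i-A_J|^2\le CBN^{-2}n^{\epsilon/8}\le CN^{-1}n^{-3\epsilon/8}.$$
All quantities are linear in $\mathbf c$, so Burkholder's inequality gives
$$|v-\bar v|+\Big|\sum_i(v_i-\bar v_i)\xi_i\Big|\prec N^{-1/2}n^{-\kappa/2}.\tag{B.10}$$

**Step 3: Gaussian coupling.** We use the Skorokhod embedding (Hall and Heyde, 1980, Appendix I). It realizes the $\xi_i$ as increments of a Brownian motion between successive stopping times. The durations $\tau_i$ satisfy $\mathbb E\tau_i=\sigma^2$ and $\mathbb E\tau_i^{A/2}\le C_A\mathbb E|\xi_i|^A$ for $A\ge2$. The pairs $(\xi_i,\tau_i)$ are i.i.d., each independent of the past. Since $\psi$ is injective, the whole sample can be defined on this space.

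For each block, $\sum_{i\in J}D_i\xi_i$ is the terminal value of a continuous martingale with bracket $V_J=\sum_{i\in J}D_iD_i^\top\tau_i$. Lemma A.3 and Burkholder's inequality give $V_J-\mathbb EV_J\prec n^{2/\nu}$. In Setting II we apply the latter in $L^{\nu/2}$ and sum over the blocks.

We now complete the bracket to a deterministic matrix; compare Eldan, Mikulincer and Zhai (2020). Put $\Sigma_J=\mathbb EV_J+n^{2/\nu+\epsilon/4}I$. Stop the martingale when $\Sigma_J$ minus its bracket first becomes singular. Let $M_J'$ and $V_J'$ be its terminal value and bracket. With independent standard normal vectors $\mathcal Z_J$, set
$$\mathcal N_J=M_J'+(\Sigma_J-V_J')^{1/2}\mathcal Z_J.$$
The stopped complex exponential martingale is bounded. So, given the past,
$$\mathbb Ee^{\mathrm iy^\top\mathcal N_J}=e^{-y^\top\Sigma_Jy/2}\,\mathbb Ee^{\mathrm iy^\top M_J'+y^\top V_J'y/2}=e^{-y^\top\Sigma_Jy/2}.$$
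Hence the $\mathcal N_J$ are independent Gaussian vectors, and $\mathcal N=\sum_JA_J^\top\mathcal N_J$ is a centred Gaussian process in $(t,b,\mathbf c)$.

W.h.p. no stopping occurs, and $|\Sigma_J-V_J|\le Cn^{2/\nu+\epsilon/4}$. Then $\mathcal N-\sum\bar v_i\xi_i$ is conditionally Gaussian, with variance at most
$$C(N/B)\,n^{2/\nu+\epsilon/4}N^{-2}n^{\epsilon/8}\le CN^{-1}n^{-\epsilon/8}.$$
The same count shows that, for any two index triples,
$$\big|\operatorname{Cov}(\mathcal N,\mathcal N')-\sigma^2\bar v^\top\bar v'\big|\le C(NN')^{-1/2}n^{-\epsilon/8}.$$
Combining these bounds with (B.7), (B.9) and (B.10), we obtain
$$\frac{\mathbf c^\top(\hat\theta_b(t)-\theta(t))}{\widehat{\rm se}}=\frac{\mathcal N}{\operatorname{sd}(\mathcal N)}+O_\prec(n^{-c}),\qquad\frac{\hat v^\top\hat v'}{|\hat v||\hat v'|}=\operatorname{Corr}(\mathcal N,\mathcal N')+O_\prec(n^{-c}).\tag{B.11}$$
In Setting II, this proves Theorem 3.3.

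**Step 4: coverage.** By linearity and (B.9), replacing $\mathcal C$ by an $n^{-1}$-net changes both suprema by $O_\prec(1/n)$. This leaves $P\le n^C$ indices.

We use two results of Chernozhukov, Chetverikov and Kato (2015, Theorems 2 and 3) on centred Gaussian vectors in $\mathbb R^P$ with unit variances.

- If two covariance matrices differ entrywise by at most $y\in(0,1)$, the laws of the maximal absolute coordinates have Kolmogorov distance at most $Cy^{1/3}\log^{2/3}(3P/y)$.
- The maximal absolute coordinate falls in a given interval of length $y$ with probability at most $Cy\sqrt{\log(3P)}$.

Let $F$ be the distribution function of $\max|\mathcal N|/\operatorname{sd}(\mathcal N)$. It is deterministic and continuous. By (B.11), the distribution function of the studentized supremum is within $Cn^{-c}$ of $F$. W.h.p. so is the conditional distribution function of (3.1). Hence $\hat q$ lies w.h.p. between the $(\mathsf p\pm Cn^{-c})$-quantiles of $F$, which proves the coverage statement. These quantiles are $O(\sqrt{\log n})$, so (B.9) gives the width. ∎

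### B.3. Proof of Theorem 3.4

**Step 1: a reflected walk.** Define $\mathsf G_{kk}=1$, $\mathsf G_{ik}=0$ for $i<k$, and
$$\mathsf G_{ik}=\sum_{l=1}^r(\alpha_l\eta_{i-l}+\beta_l)\,\mathsf G_{i-l,k}\qquad(i>k).$$
This is the volatility recursion without intercept. The variable $\mathsf G_{ik}$ depends only on $\eta_k,\dots,\eta_{i-1}$, and it obeys the ratio bounds in (A.1). With $\Xi_i=\log\mathsf G_{i1}$, the top Lyapunov exponent is $\gamma=\lim_i\mathbb E\Xi_i/i$.

For $k\le j$, the ratio $\mathsf G_{ij}\mathsf G_{jk}/\mathsf G_{ik}$ equals one at $i=j$. For $i>j$ it follows a recursion of the form (A.5), whose weights sum to one and whose first weight is at least $c$. Hence
$$\mathsf G_{ij}\mathsf G_{jk}\le\mathsf G_{ik}\le C\,\mathsf G_{ij}\mathsf G_{jk}\qquad(k\le j\le i).\tag{B.12}$$
Sub- and superadditivity give $\mathbb E\Xi_i=\gamma i+O(1)=O(1)$.

As in Lemma A.3, we have $c\le\partial\Xi_i/\partial\log(1+\eta_k)\le C$ for $k<i$. The upper bound gives $\|\Xi_i\|_A\le C_A\sqrt i$. The lower bound and the covariance argument of Lemma A.4 give $\operatorname{Var}\Xi_i\ge c(i-1)$. By the Hölder and Paley–Zygmund inequalities, for large $i$,
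$$\mathbb P(\Xi_i\le-c\sqrt i)\ge c.\tag{B.13}$$
Solving the recursion for $h_i$ and using (B.12), we find
$$h_i\asymp\sum_{k\le i}\mathsf G_{ik}\asymp e^{\Xi_i}\sum_{k\le i}e^{-\Xi_k},\qquad\sum_{i=2}^nu_i\asymp\log\sum_{k\le n}e^{-\Xi_k}.\tag{B.14}$$
The second relation follows from the first by telescoping, since $e^{-\Xi_i}\le Ce^{-\Xi_{i-1}}$. Thus, for every $\tau>0$,
$$\sum_i\mathbb Eu_i\ge c\sqrt n,\qquad\Big\|\sum_iu_i\Big\|_2\le C_\tau n^{1/2+\tau}.\tag{B.15}$$

For $p=q=1$, reversing the order of the innovations in (B.14) shows that the expectation in (1.1) is comparable to $\mathbb Eu_i$. So (1.1) contradicts (B.15), which proves part 3.

For part 2, raising the intercept by $y>0$ multiplies the conditional variance, as a function of the data, by $1+y\sum_kw_{ik}u_k$. By (A.3), the Kullback–Leibler divergence is at most
$$y^2\sum_i\mathbb E\Big(\sum_kw_{ik}u_k\Big)^2\le Cy^2(m^2\,\mathbb ES+1).$$
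By (B.15), this tends to zero for $y=n^{-1/4-\tau}$. Pinsker's inequality proves part 2.

**Step 2: $S=n^{1/2+o_{\mathbb P}(1)}$.** The upper bound follows from (B.15). For the lower bound, put $L_j=\lfloor nm^{-2j}\rfloor$ for $0\le j\le\lceil\log\log n\rceil$. The variables $\log\mathsf G_{L_j,L_{j+1}}$ are independent. By (B.13), with probability tending to one, one of them is at most $-c\sqrt{L_j}$.

By Chebyshev's inequality, also with probability tending to one, $|\Xi_{L_{j+1}}|\le\sqrt{L_{j+1}}\log n=o(\sqrt{L_j})$ for all $j$. So $\min_k\Xi_k\le-n^{1/2-o(1)}$. Then (B.14) gives $T\ge c(\sum u_i-1)\ge n^{1/2-o(1)}$.

Suppose that $h_i\le n$ and $\mathsf G_{i+m^2,i}\le1/n$, and let $j$ minimize $\Xi$ on $[i,i+m^2]$. By (B.14),
$$h_j\le C(h_ie^{\Xi_j-\Xi_i}+m^2)\le Cm^2.$$
Consider successive times with $h_i\le n$ that are more than $m^2$ apart. They are predictable. So the events $\{\mathsf G_{i+m^2,i}\le1/n\}$ at these times are independent, and each has probability at least $c$ by (B.13). At least $T/(m^2+1)-1$ of these trials end by time $n$. Thus $S\ge cT/m^6$ with probability tending to one.

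**Step 3: a self-normalized limit theorem.** Put $M=\sum_iu_i\xi_i$. We claim that
$$M/\sqrt S\Rightarrow N(0,\sigma^2).\tag{B.16}$$
We use Stein's method with resampling, in the spirit of Chatterjee (2008). Fix a small $\tau>0$, and put
$$v_0=n^{1/2-\tau},\qquad V=v_0+S,\qquad F=M/\sqrt V,\qquad f(x)=e^{\mathrm iyx},$$
with $y$ in a bounded set. The variables $u_k$, $V^{(k)}$ and $F^{(k)}$ do not depend on $\eta_k$. Therefore
$$\mathbb EFf(F)=\sum_k\mathbb E\,u_k\xi_k\big\{V^{-1/2}f(F)-(V^{(k)})^{-1/2}f(F^{(k)})\big\}.$$
By (A.6), $|V-V^{(k)}|\le C\Lambda_k$. Moreover,
$$M-M^{(k)}=u_k(\xi_k-\xi_k')+N_k,\qquad N_k=\sum_{j>k}(u_j-u_j^{(k)})\xi_j,\qquad\mathbb E(N_k^2\mid\mathcal F_k,\eta_k')\le C\Lambda_k^2.$$
By Taylor's formula, the term in braces equals $V^{-1}f'(F)(M-M^{(k)})$ up to
$$Cv_0^{-\nu/2}|M-M^{(k)}|^{\nu-1}+C\Lambda_kv_0^{-3/2}\big(1+v_0^{-1/2}|M|+v_0^{-1/2}|M-M^{(k)}|\big).$$
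By (B.15), both $\|M\|_2^2$ and $\|\sum_ku_k|\xi_k|\Lambda_k\|_2$ are $O(n^{1/2+\tau})$. Also, given $\mathcal F_{k-1}$, the variable $M-M^{(k)}$ has a bounded second moment, and $\mathbb E(|\xi_k||M-M^{(k)}|^{\nu-1}\mid\mathcal F_{k-1})\le C$. The remainders therefore contribute $O(n^{C\tau}(n^{-(\nu-2)/4}+n^{-1/4}))$. For small $\tau$ we obtain
$$\mathbb EFf(F)=\mathbb E\Big[\frac{f'(F)}V\Big\{\sum_ku_k^2\xi_k(\xi_k-\xi_k')+\sum_ku_k\xi_kN_k\Big\}\Big]+o(1).$$
The first sum differs from $\sigma^2S$ by a martingale whose $L^{\nu/2}$ norm is at most $C(\sum\mathbb Eu_k)^{2/\nu}=o(v_0)$.

For the second sum, (B.12) and (B.14) give
$$\sum_{k<j}u_k\rho_{j,k}=\sum_{k<j}\frac{1+\eta_k}{h_j}\sum_l\alpha_l\mathsf G_{j,k+l}\le C\sum_{k<j}\frac{\mathsf G_{jk}}{h_j}\le C.$$
By (A.7) and Lemma A.3, $|u_j-u_j^{(k)}|\le u_j\rho_{j,k}e^{C\Lambda_k}$. Split the sum according to whether $\Lambda_k\le c_0\log n$, for a small constant $c_0$.

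The terms with $\Lambda_k\le c_0\log n$, collected by $j$, form a martingale $\sum_j\xi_jy_j$ with $|y_j|\le Cn^{1/8}u_j$. Its $L^2$ norm is $O(n^{3/8+\tau})$. The other terms have total $L^1$ norm at most $Cn^{-c}\sum\mathbb Eu_k$, with $c$ independent of $\tau$. Both parts are $o(v_0)$ for small $\tau$.

By Step 2, $S/V\to1$ in probability. Hence the characteristic function $\varphi$ of $F$ satisfies $\varphi'(y)=-\sigma^2y\varphi(y)+o(1)$, locally uniformly. This proves (B.16).

**Step 4: proof of part 1.** By (B.3), $|\delta^\omega|^2S\prec1$ and $\mathcal R\prec1$. So $\hat\omega$ is consistent, and the first-order condition holds in all coordinates. Here $N\iota=1$. By (B.15), both $|H^{\omega\vartheta}|$ and $|\hat H^{\omega\vartheta}|$ are $O_\prec(\sqrt n)$. The $\omega$-coordinate of (B.5) therefore reads
$$\mu H^{\omega\omega}\delta^\omega=\mathcal M^\omega+O_\prec(1).$$
For $i>m$ we have $D_i^\omega=c_nu_i$, where $c_n=\sum_{k=i-m}^i\Psi_{ik}\ge1$ does not depend on $i$. Also $H^{\omega\omega}\prec1+S$. By Steps 2 and 3,
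$$H^{\omega\omega}=n^{1/2+o_{\mathbb P}(1)},\qquad\mathcal M^\omega/\sqrt{H^{\omega\omega}}\Rightarrow N(0,\sigma^2).$$
By (B.6), $\hat H^{\omega\omega}/H^{\omega\omega}\to1$ in probability, and $\hat H^{\vartheta\vartheta}\succeq cnI$ w.h.p. So $\hat H^{\omega\vartheta}(\hat H^{\vartheta\vartheta})^{-1}\hat H^{\vartheta\omega}\prec1$, and the smallest eigenvalue of $\hat H$ diverges. For the intercept contrast, this gives
$$|\hat v|^2=\mathbf c^\top\hat H^{-1}(\hat H-I)\hat H^{-1}\mathbf c=\frac{1+o_{\mathbb P}(1)}{H^{\omega\omega}}.$$
Since $\hat\varsigma\to\sigma/\mu$, part 1 follows.

**Step 5: proof of part 4.** For $m<i<n$, the two recursions give
$$\log\frac{\hat\alpha\hat\eta_i+\hat\beta}{\alpha\eta_i+\beta}=s_i-s_{i+1}+\log\frac{1-\hat\omega/g_{i+1}}{1-\omega/h_{i+1}}.$$
The last term is at most $Cu_{i+1}(|\delta^\omega|+|s_{i+1}|)$ in absolute value. So the sum over these $i$ is
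$$O\Big(1+|\delta^\omega|\sum_iu_i+\sqrt{SQ}\Big)=o_{\mathbb P}(\sqrt n).$$
Each term on the left is also $O(|\delta^\vartheta|+|s_i|)$, so the sum of their squares is $O_\prec(1)$. The remaining indices contribute $O_{\mathbb P}(m^3)$ to either sum. Part 4 now follows from the central limit theorem for the i.i.d. variables $\log(\alpha\eta_i+\beta)$. ∎

### B.4. Proof of Proposition 4.1

Take $\omega\equiv1$ and fixed starting values. On $[0,1/4]$, choose constant coefficients with $\gamma\ge1$. Let $\alpha+\beta$ then drop quickly to a very small value, and let $(\alpha,\beta)$ rise to $(0.05,0.9)$ by time $1/2$. This can be done so that
$$\int_s^t\log(\alpha(x)+\beta(x))\,dx\le-c(t-s)\qquad\text{whenever }s\le t\text{ and }t\ge1/2.$$
The recursion $\mathbb Eh_i=1+(\alpha_i+\beta_i)\mathbb Eh_{i-1}$ gives $\mathbb Eh_i\le C$ for $i\ge n/2$. The law of large numbers gives $\log Y_{\lfloor n/4\rfloor}\ge n/4-o_{\mathbb P}(n)$.

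The frozen filter is $\omega/(1-\beta)+\alpha\sum_{k=1}^{i-1}\beta^{k-1}Y_{i-k}$. For every candidate with $\beta\ge0.81$, its logarithm throughout the window is at least
$$n\big(\tfrac14+\tfrac34\log0.8\big)-o_{\mathbb P}(n)\ge0.08\,n-o_{\mathbb P}(n).$$
So the averaged criterion diverges uniformly over these candidates. For a candidate with zero slope and $\beta\le\min_t\beta(t)$, the filter lies between $c$ and $Ch_i$, and the averaged criterion is $O_{\mathbb P}(1)$. ∎
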